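# Hermitian metrics with J-invariant Ricci tensor, and complex structures that are harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact locally conformally Kähler manifold with J-invariant Riemannian Ricci tensor is globally conformally Kähler, in every dimension. Consequently, no compact complex surface with odd first Betti number has a Hermitian metric with J-invariant Ricci tensor. This settles a problem left open by Apostolov and Gauduchon in 1997. We also classify the compact Hermitian surfaces whose complex structure is a harmonic map into the twistor space.

## 1. Introduction

Let $(M,g,J)$ be a connected Hermitian manifold of complex dimension $n\ge2$, and let $\omega=g(J\cdot,\cdot)$. It is *locally conformally Kähler* (lcK) if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, the Lee form. It is *globally conformally Kähler* (gcK) if $\theta$ is exact, and *Vaisman* if $\theta$ is parallel and nonzero. For $n=2$, the equation $d\omega=\theta\wedge\omega$ defines $\theta$ for every Hermitian metric.

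Davidov, Ul Haq and Mushkarov [DUM] study two conditions that single out Hermitian structures: $J$-invariance of the Riemannian Ricci tensor, and harmonicity of $J$ as a map into the twistor space. We determine all compact Hermitian surfaces satisfying either one.

### J-invariant Ricci tensor

The condition $\mathrm{Ric}(J\cdot,J\cdot)=\mathrm{Ric}$ generalizes both the Kähler and the Einstein conditions. The best previous results on compact manifolds are the following.

- Apostolov and Gauduchon [AG] proved that a Hermitian surface with $J$-invariant Ricci tensor is lcK, and hence gcK if $b_1$ is even. They also constructed non-Kähler examples on rational surfaces.
- Mushkarov [Mu] proved that such a surface is Kähler if its scalar and conformal scalar curvatures differ by a constant. This excludes locally homogeneous examples with odd $b_1$.
- Einstein lcK manifolds are gcK. This is due to LeBrun [L] for $n=2$ and to Madani, Moroianu and Pilca [MMP] for all $n$.

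Whether surfaces with odd $b_1$ can occur has remained open; see [DUM, Remark 3].

**Theorem A.** *A compact lcK manifold of complex dimension $n\ge2$ with $J$-invariant Ricci tensor is globally conformally Kähler.*

Nothing is assumed about the scalar curvature. The lcK hypothesis cannot be dropped in higher dimensions, as the Hermitian Einstein manifold $S^3\times S^3$ shows. For surfaces it is automatic.

**Corollary 1.** *On a compact complex surface, the Hermitian metrics with $J$-invariant Ricci tensor are exactly the metrics $u^{-2}\hat g$, where $\hat g$ is Kähler, $u>0$, and $J\,\mathrm{grad}_{\hat g}u$ is a Killing field of $\hat g$. In particular, there are none if $b_1$ is odd.*

### Harmonic maps

For surfaces, [DUM] gives a pointwise criterion for $J$ to be a harmonic map. It shows that certain invariant metrics on Kodaira surfaces satisfy the criterion and that Tricerri's metric on Inoue surfaces does not. We find all compact solutions.

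**Theorem B.** *Let $(M,g,J)$ be a compact Hermitian surface. Then $J$ is a harmonic map into the twistor space if and only if $g$ is Kähler or*
$$g=e^{f}\Big(g_0+(h^2-1)(\theta_0\otimes\theta_0+J\theta_0\otimes J\theta_0)\Big),\qquad df=h(1-h)\,\theta_0. \tag{1}$$
*Here $g_0$ is a Vaisman metric on $(M,J)$ with unit Lee form $\theta_0$, and $f,h$ are smooth functions with $h>0$.*

If the periods of $\theta_0$ are dense in $\mathbb R$, then (1) forces $h=1$. Otherwise $\theta_0$ defines a fibration over a circle with connected fibres, and $h$ is any positive function on that circle with $\int h(1-h)=0$. When $h$ is nonconstant, $g$ is not Vaisman.

Belgun's classification of Vaisman surfaces [Be, Theorem 1] now gives:

**Corollary 2.** *A compact complex surface has a Hermitian metric making $J$ a harmonic map if and only if it has a Kähler or a Vaisman metric. For odd $b_1$, these surfaces are the minimal properly elliptic surfaces, the Kodaira surfaces, and the Hopf surfaces finitely covered by a diagonal Hopf surface. No metric works on an Inoue surface or on a nonminimal surface with odd $b_1$.*

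### Conventions and quoted results

On 1-forms, $J\alpha=-\alpha\circ J$. Our Laplacian is $\Delta=\mathrm{div}\,\mathrm{grad}$. Besides standard elliptic theory and standard facts about Killing fields, we use the following.

- **(Q1)** A compact Hermitian surface with $J$-invariant Ricci tensor is lcK [AG, Theorem 2].
- **(Q2)** A compact lcK surface with even $b_1$ is gcK [V1].
- **(Q3)** On a compact complex surface with odd $b_1$, every closed semipositive $(1,1)$-form is exact [BHPV, Ch. IV]; see also [CT, §1].
- **(Q4)** On a Hermitian surface, $J$ is a harmonic map if and only if $d\theta$ has type $(1,1)$ and $(\mathrm{Ric}-\mathrm{Ric}^*)(\cdot,\theta^\sharp)=0$, where $\mathrm{Ric}^*$ is the $*$-Ricci tensor [DUM, Theorem 1].
- **(Q5)** If a holomorphic circle action on a compact complex surface has isolated fixed points, with weights $(\lambda_1,\lambda_2)$, then the sum of $1/(\lambda_1\lambda_2)$ over the fixed points is zero [Bo].

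## 2. Proof of Theorem A

We deform the Kähler form of the universal cover together with a moment map, in a direction found by solving a linear elliptic equation on $M$. The idea is inspired by the Duistermaat–Heckman formula and by Graham's use of the Hodge index inequality for Duistermaat–Heckman measures [Gr]. Neither result is needed in the proof.

Suppose that $\theta$ is not exact.

### Step 1. A Killing potential on the cover

On the universal cover $\widetilde M$, write $\theta=-2\,d\log u$ with $u>0$. Then $\hat g=u^2g$ is Kähler, with Kähler form $\hat\omega=u^2\omega$. In this section, $\nabla$, $\Delta$, $\mathrm{div}$ and $\langle\cdot,\cdot\rangle$ refer to $\hat g$.

Each deck transformation $\gamma$ satisfies $\gamma^*u=c_\gamma u$ for a constant $c_\gamma>0$, and some $c_\gamma\neq1$. Say that a tensor $T$ has *weight* $w$ if $\gamma^*T=c_\gamma^wT$ for all $\gamma$. Thus $u$ has weight 1, $\hat\omega$ has weight 2, and tensors of weight 0 descend to $M$.

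The conformal change formula gives
$$\mathrm{Ric}_g=\mathrm{Ric}_{\hat g}+(2n-2)u^{-1}\nabla du+(\text{a function})\cdot\hat g. \tag{2}$$
Hence $\nabla du$ is $J$-invariant. Equivalently, $X=J\nabla u$ is a holomorphic Killing field of $\hat g$. It has weight $-1$ and satisfies
$$Xu=0,\qquad \iota_X\hat\omega=-du .$$

### Step 2. An auxiliary equation

**Lemma 1.** *There is a smooth function $\psi$ of weight 1 such that*
$$u\Delta\psi=2n\big(\langle du,d\psi\rangle-1\big),\qquad X\psi=0. \tag{3}$$

*Proof.* Put
$$P\psi=u\Delta\psi-2n\langle du,d\psi\rangle=u^{2n+1}\,\mathrm{div}(u^{-2n}\nabla\psi).$$
The operator $P$ lowers weights by one, so $f\mapsto P(uf)$ is an elliptic operator on $C^\infty(M)$. For $f_1,f_2\in C^\infty(M)$, the $(2n-1)$-form $u^{1-2n}f_2\,\hat *\,d(uf_1)$ has weight 0. Since $dV_g=u^{-2n}dV_{\hat g}$, Stokes' theorem gives
$$\int_M f_2\,P(uf_1)\,dV_g=-\int_M\langle d(uf_1),d(uf_2)\rangle\,dV_g .$$
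So the operator is self-adjoint. If $f$ lies in its kernel, then $uf$ is a constant of weight 1, and therefore zero. The operator is thus invertible, and there is $\psi=uf$ with $P\psi=-2n$.

Since $X$ preserves $\hat g$ and $u$, we have $P(X\psi)=0$. The function $X\psi$ has weight 0. On such functions, $uP$ is an elliptic operator on $M$ with no zeroth-order term. By the strong maximum principle, $X\psi$ is constant. Finally, $X\psi=(uX)f$, where $uX$ is a vector field on $M$. Evaluating at a maximum of $f$ shows that the constant is zero. ∎

### Step 3. Two integral identities

Set
$$\lambda=Jd\psi,\qquad \sigma=d\lambda,\qquad b=\lambda(X)-1=\langle du,d\psi\rangle-1 .$$
The forms $\lambda$ and $\sigma$ have weight 1, and $b$ has weight 0. The form $\sigma$ is real of type $(1,1)$.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $u\sigma$ relative to $\hat\omega$, and let $\tau=\sum\mu_j=u\Delta\psi$. Then
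$$n\,u\,\sigma\wedge\hat\omega^{n-1}=\tau\,\hat\omega^n,\qquad n(n-1)\,u^2\sigma^2\wedge\hat\omega^{n-2}=\Big(\tau^2-\sum\mu_j^2\Big)\hat\omega^n .$$
The first equation in (3) says that
$$\tau=2nb. \tag{4}$$

Since $X$ is holomorphic and $X\psi=0$, we have $L_X\lambda=0$, so $\iota_X\sigma=-db$. Thus
$$\omega_t=\hat\omega+t\sigma,\qquad u_t=u+tb$$
satisfy $\iota_X\omega_t=-du_t$. Contracting the zero form $\lambda\wedge\omega_t^n$ with $X$ gives
$$n\,du_t\wedge\lambda\wedge\omega_t^{n-1}=(b+1)\,\omega_t^n .$$
Hence, near any point of $\widetilde M$, for small $t$ and any exponent $p$,
$$d\big(n\,u_t^{-p}\lambda\wedge\omega_t^{n-1}\big)=-p(b+1)u_t^{-p-1}\omega_t^n+n\,u_t^{-p}\sigma\wedge\omega_t^{n-1}. \tag{5}$$

Write $m=2n-2>0$. First take $p=m+1$ and $t=0$ in (5). The form inside $d$ has weight $-(2n-1)+1+(2n-2)=0$, so
$$\int_M\big[\tau-(m+1)(b+1)\big]\,dV_g=0. \tag{6}$$

Next take $p=m$ and differentiate (5) at $t=0$. The form inside $d$ becomes
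$$-nm\,b\,u^{-m-1}\lambda\wedge\hat\omega^{n-1}+n(n-1)\,u^{-m}\lambda\wedge\sigma\wedge\hat\omega^{n-2},$$
which again has weight 0. Therefore
$$\int_M\Big[m(m+1)b(b+1)-m(2b+1)\tau+\tau^2-\sum\mu_j^2\Big]dV_g=0. \tag{7}$$

### Step 4. The contradiction

Adding $m$ times (6) to (7) gives
$$\int_M\Big[m(m+1)(b^2-1)-2mb\tau+\tau^2-\sum\mu_j^2\Big]dV_g=0 .$$
By the Cauchy–Schwarz inequality and (4),
$$\tau^2-\sum\mu_j^2\le\frac{n-1}{n}\,\tau^2=2nm\,b^2 .$$
The integrand is therefore at most
$$-m(m+1)+m\big[(2n-1)-4n+2n\big]b^2=-m(m+1)-mb^2<0 .$$
This contradiction proves Theorem A. ∎

Corollary 1 follows from (Q1), Theorem A and formula (2).

## 3. Proof of Theorem B

From now on $n=2$, and all metric operations refer to $g$. Put
$$B=\theta^\sharp,\qquad N=|\theta|,\qquad \Phi=N^2\omega-\theta\wedge J\theta=\iota_{JB}\iota_B\,dV_g .$$
The $(1,1)$-form $\Phi$ is semipositive. Where $N>0$, its kernel is $F=\mathrm{span}(B,JB)$. Write $H=F^\perp$.

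**Lemma 2.** *On a compact Hermitian surface, $J$ is a harmonic map if and only if $d\theta=0$ and $d\Phi=0$. The equation $d\Phi=0$ is equivalent to*
$$[B,JB]=-(\mathrm{div}\,B)\,JB. \tag{8}$$

*Proof.* The form $\iota_{JB}dV_g=-d\omega$ is closed, so $\mathrm{div}\,JB=0$. Cartan's formula gives
$$d\Phi=-\iota_{[B,JB]+(\mathrm{div}B)JB}\,dV_g,$$
which proves the last assertion.

We have $d\theta\wedge\omega=0$. If $d\theta$ has type $(1,1)$, it is therefore anti-self-dual and exact, hence zero. By (Q4), we may thus assume $d\theta=0$, so that $S=\nabla B$ is symmetric.

Conformal change from a local Kähler metric gives $\nabla_BJ=0$ and the standard formula (see [V2])
$$\mathrm{Ric}-\mathrm{Ric}^*=\tfrac12\big[L(J\cdot,J\cdot)-L\big]+\tfrac14(N^2-2\,\mathrm{div}B)\,g,\qquad L=\nabla\theta+\tfrac12\theta\otimes\theta .$$
The curvature condition in (Q4) becomes
$$SB+JSJB+(\mathrm{div}B)B=0. \tag{9}$$
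Since $[B,JB]=JSB-SJB$, applying $J$ to (9) gives (8). ∎

### Sufficiency

The Kähler case is immediate. Suppose that $g$ is given by (1). Differentiating the equation for $df$ gives $(1-2h)\,dh\wedge\theta_0=0$. Hence $dh\wedge\theta_0=0$ on a dense set, and so everywhere.

The Vaisman metric satisfies the standard identity
$$\Phi_0:=\omega_0-\theta_0\wedge J\theta_0=-dJ\theta_0 .$$
From $\omega=e^f(h^2\theta_0\wedge J\theta_0+\Phi_0)$ we get
$$d\omega=e^f(df+h^2\theta_0)\wedge\Phi_0=h\theta_0\wedge\omega .$$
Thus $\theta=h\theta_0$ is closed, $N^2=e^{-f}$, and $\Phi=\Phi_0$ is closed. Lemma 2 applies.

### Necessity

Assume $d\theta=0$, $d\Phi=0$ and $\theta\not\equiv0$. Let $U=\{N>0\}$ and $Z=M\setminus U$.

### Step 1. The form Φ is exact

On $U$, choose an orthonormal frame $e_1=B/N$, $e_2=Je_1$, $e_3$, $e_4$. Pairing (9) with $B$ gives
$$2S_{11}+S_{33}+S_{44}=0. \tag{10}$$

Suppose $\theta=d\varphi$ on $M$. We adapt Hopf's barrier argument. Choose a small geodesic ball $\{r\le R\}$ such that $\varphi<\max\varphi$ in its interior and its boundary contains a maximum point $p$ of $\varphi$. Let $\chi=e^{-Cr^2}-e^{-CR^2}$. For large $C$, on the annulus $R/2\le r\le R$,
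$$2\,\nabla d\chi(\partial_r,\partial_r)+\mathrm{tr}_{\{\partial_r,J\partial_r\}^\perp}\nabla d\chi>0 .$$

For small $\varepsilon>0$, the function $\varphi+\varepsilon\chi$ is at most $\max\varphi$ on the boundary of the annulus. It exceeds $\max\varphi$ at some interior points near $p$, because $d\varphi(p)=0$. At an interior maximum, $B=-\varepsilon\nabla\chi$ is nonzero and radial, and $S\le-\varepsilon\nabla d\chi$. This contradicts (10).

So $\theta$ is not exact. By (Q2), $b_1$ is odd, and by (Q3), $\Phi$ is exact.

### Step 2. The foliation F is holomorphic on U

This also follows from [CT], but there is a short direct proof.

Let $\zeta=\iota_B\Theta$, where $\Theta$ is a local $(2,0)$-form of constant length, normalized so that $\Phi=i\zeta\wedge\bar\zeta$. These local forms define a smooth $K_M^{-1}$-valued $(1,0)$-form on all of $M$. Let $D$ be the exterior derivative of a unitary connection on $K_M^{-1}$, with curvature $\mathcal R$. Then
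$$d(D\zeta\wedge\bar\zeta)=\mathcal R\wedge\zeta\wedge\bar\zeta+D\zeta\wedge\overline{D\zeta}.$$
Since $\Phi$ is exact, $\int_M D\zeta\wedge\overline{D\zeta}=0$. The integrand vanishes almost everywhere on $Z$, because $\zeta$ vanishes on $Z$.

On $U$, the distribution $F$ is involutive by (8), and $J$ is integrable. So we can write
$$D\zeta=a\wedge\zeta+\sigma\wedge\bar\zeta$$
with $\sigma$ of type $(1,0)$. The equation $d\Phi=0$ gives $(a+\bar a)\wedge\zeta\wedge\bar\zeta=0$. Consequently
$$D\zeta\wedge\overline{D\zeta}=-\,i\sigma\wedge\bar\sigma\wedge\Phi\le0 .$$
It follows that $\sigma\wedge\zeta=0$, and hence $d\zeta\wedge\zeta=0$. Thus $\zeta$ spans a holomorphic line subbundle of $\Lambda^{1,0}$.

Locally on $U$, therefore, $F=\ker dw$ for a holomorphic submersion $w=x+iy$. Since $\Phi$ is closed,
$$\Phi=\rho(x,y)\,dx\wedge dy,\qquad\rho>0 .$$

### Step 3. Local Killing fields on U

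On $U$, define
$$v=N^{-2},\qquad \alpha=vJ\theta,\qquad k=-v\,\mathrm{div}B,\qquad \kappa=vB(v)-v .$$
Equation (8) and $d\theta=0$ give $JB(v)=0$. Choose local coordinates $(\varphi,x,y,s)$ with $d\varphi=\theta$ and $JB=\partial_s$. Then $v=v(\varphi,x,y)$, $\kappa=v_\varphi-v$, and
$$\omega=\theta\wedge\alpha+v\Phi,\qquad g=v\,\theta^2+v^{-1}\alpha^2+v\rho\,(dx^2+dy^2). \tag{11}$$

The equation $d\omega=\theta\wedge\omega$ gives $d\alpha=\kappa\Phi+\theta\wedge\beta$, where $\beta$ is a combination of $\alpha,dx,dy$. By (8),
$$\beta(JB)=d\alpha(vB,JB)=-\alpha([vB,JB])=-k .$$
Write $\beta=-k\alpha+\beta_H$ and $d_Hv=v_xdx+v_ydy$. The form $v\,dJ\theta=d\alpha-dv\wedge J\theta$ has type $(1,1)$. Hence so does $\theta\wedge\beta_H+J\theta\wedge d_Hv$, which forces $\beta_H=-Jd_Hv$. We obtain
$$d\alpha=\kappa\Phi-\theta\wedge(k\alpha+v_x\,dy-v_y\,dx). \tag{12}$$

Let $\Delta_H=\rho^{-1}(\partial_x^2+\partial_y^2)$. Differentiating (12) gives
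$$dk|_H=0,\qquad \kappa_\varphi+k\kappa+\Delta_Hv=0. \tag{13}$$
Applying $\partial_s$ and $\partial_\varphi-1$ to the second equation gives, respectively,
$$\kappa\,k_s=0,\qquad \kappa_{\varphi\varphi}+\Delta_H\kappa+(k-1)\kappa_\varphi+(k_\varphi-k)\kappa=0 .$$

For fixed $s$, the last equation is linear and elliptic in $(\varphi,x,y)$. On each component of $U$, the function $N$ attains a positive maximum, and there $\kappa=-v\ne0$. By Aronszajn's unique continuation theorem, $\{\kappa\neq0\}$ is dense in $U$. Thus $k_s=0$, and (13) yields
$$dk\wedge\theta=0 .$$

On a simply connected open subset of $U$, write $k\theta=dq$ and set
$$X=e^{-q}JB. \tag{14}$$
By (12), $L_X\alpha=e^{-q}k\theta+d(e^{-q})=0$. The field $X$ also preserves $\varphi$, $x$ and $y$. By (11), it is a holomorphic Killing field.

### Step 4. The Lee form has no zeros

**(a) A gradient bound.** Let $X$ be a nowhere zero vector field proportional to $JB$ on an open subset of $U$. Then
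$$|d\log N|\le C\big(1+|\nabla X|/|X|\big), \tag{15}$$
where $C$ depends only on $(M,g,J)$.

Indeed, $\Phi=N^2\big(\omega-|X|^{-2}X^\flat\wedge JX^\flat\big)$, so $d\Phi=0$ gives the bound along $F$. For $Y\in H$, the symmetry of $\nabla B$ gives
$$Y(\log N)=N^{-2}g(\nabla_BB,Y)=|X|^{-2}g(\nabla_{JX}JX,Y).$$

**(b) Extension across $Z$.** Let $V$ be a small convex geodesic ball about a point of $\overline U$, and fix $o\in V\cap U$. Let $V'$ be the set of points of $V$ whose geodesic segment from $o$ lies in $U$. This set is open and contractible, so (14) defines $X$ on it.

For a Killing field, the pair $(X,\nabla X)$ is parallel for the Killing transport connection on $TM\oplus\mathfrak{so}(TM)$, which is defined on all of $M$. Parallel transport along segments from $o$ extends this pair to a smooth nowhere zero section $(X,A)$ over $V$.

Suppose a segment from $o$ first meets $Z$ at $z$. Then $X(z)=0$, since otherwise (15) would keep $\log N$ bounded up to $z$. By continuity, $\nabla X(z)=A(z)$. This endomorphism is nonzero and skew, so it has rank at least 2. Near $z$, the zeros of $X$ therefore lie in a 2-dimensional submanifold.

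Countably many such submanifolds cover all first meeting points. The set $V\setminus V'$ lies in the union of the geodesics from $o$ through them, so it has measure zero. By continuity, $X$ is a holomorphic Killing field on all of $V$, and $X\wedge JB=0$.

The zero set of $X$ has codimension at least 2, so its complement in $V$ is connected and dense. By (15), $N>0$ on this complement. Thus $\overline U$ is open, and hence equals $M$. Every point of $M$ therefore has such a neighbourhood $V$, and $Z\cap V\subset\{X=0\}$.

**(c) The weights at a zero.** Let $z\in Z$. Near $z$, the flow of $X$ lies in a compact group of holomorphic isometries fixing $z$. By Bochner's linearization theorem, there are holomorphic coordinates centred at $z$ in which the flow is
$$(z_1,z_2)\mapsto(e^{i\lambda_1t}z_1,e^{i\lambda_2t}z_2).$$
We may assume $\lambda_2\ne0$. The flow $(e^{\lambda_1t}z_1,e^{\lambda_2t}z_2)$ of $-JX$ preserves $\Phi$, because $\iota_{JX}\Phi=0$ and $d\Phi=0$.

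At points of the punctured axis $z_1=0$ we have $\Phi=c(z_2)\,i\,dz_1\wedge d\bar z_1$ with $c>0$. Invariance gives
$$c(rz_2)=r^{-2\lambda_1/\lambda_2}c(z_2)\qquad(0<r\le1).$$
Since $\Phi$ is quadratic in $\theta$, we have $c(z_2)=O(|z_2|^2)$. Hence $-\lambda_1/\lambda_2\ge1$. In particular $\lambda_1\ne0$, and the other axis gives $-\lambda_2/\lambda_1\ge1$. Thus
$$\lambda_1=-\lambda_2\neq0 .$$
It follows that $Z$ is finite.

**(d) Counting the zeros.** Suppose $Z\neq\emptyset$. The preimage of $U$ in $\widetilde M$ is the complement of a discrete set, so it is simply connected, and (14) defines $X$ on it. Near each deleted point, $X$ is a constant multiple of the field in (b), since a Killing field on a connected set is determined by its germ at one point. So $X$ extends to a holomorphic Killing field on the complete manifold $\widetilde M$.

The flow of $X$ is periodic, because its linearization at a zero is periodic by (c). By (14), each deck transformation multiplies $X$ by a positive constant. It must preserve the minimal period, so this constant is 1.

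Thus $X$ generates a holomorphic circle action on $M$ with fixed set $Z$. Every term of the sum in (Q5) is negative, which is a contradiction. Hence $Z=\emptyset$.

### Step 5. The normal form

Write $\theta=d\varphi$ on $\widetilde M$. The complete vector field $vB$ satisfies $d\varphi(vB)=1$. Its flow identifies $\widetilde M$ with $\mathbb R\times\varphi^{-1}(0)$, so the level sets of $\varphi$ are connected. Hence $k=k(\varphi)$, and this function is invariant under the nonzero group $\Lambda\subset\mathbb R$ of periods of $\theta$.

There are a positive $\Lambda$-invariant function $E(\varphi)$ and a real constant $\mu$ such that
$$E''+(k-1)E'-kE=\mu E .$$
If $\Lambda$ is dense, then $k$ is constant and we take $E=1$. Otherwise we take the principal eigenfunction on the circle $\mathbb R/\Lambda$.

By (13), the positive function $W=v/E$ on $M$ satisfies
$$W_{\varphi\varphi}+\Delta_HW+(2E'/E+k-1)W_\varphi+\mu W=0 .$$
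Evaluating at a maximum and at a minimum of $W$ gives $\mu=0$. The strong maximum principle, applied in the coordinates $(\varphi,x,y)$, then shows that $W$ is constant. So $v=v(\varphi)$.

Equations (12) and (13) reduce to
$$d\alpha=\kappa\Phi-k\,\theta\wedge\alpha,\qquad \kappa'=-k\kappa .$$
Since $\kappa<0$ at a critical point of $v$, it is negative everywhere. The two equations give $d(\alpha/\kappa)=\Phi$.

Define on $M$
$$f=\log v,\qquad h=-\kappa/v=1-v'/v>0,\qquad\theta_0=\theta/h .$$
Then $\theta_0$ is closed, $df=h(1-h)\theta_0$, and $dJ\theta_0=-d(\alpha/\kappa)=-\Phi$. The positive $(1,1)$-form
$$\omega_0=\theta_0\wedge J\theta_0+\Phi$$
satisfies $d\omega_0=\theta_0\wedge\omega_0$. Its metric is locally
$$g_0=\theta_0^2+(J\theta_0)^2+\rho\,(dx^2+dy^2),$$
so $\theta_0$ has unit length.

The $g_0$-dual of $\theta_0$ preserves $\theta_0$, $J\theta_0$, $x$ and $y$, so it is a Killing field. Since $\theta_0$ is also closed, it is parallel, and $g_0$ is Vaisman. Finally, (11) reads
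$$\omega=e^f(h^2\theta_0\wedge J\theta_0+\Phi),$$
which is (1). This proves Theorem B. ∎

## References

[AG] V. Apostolov, P. Gauduchon, *The Riemannian Goldberg–Sachs theorem*, Internat. J. Math. 8 (1997), 421–439.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Be] F. Belgun, *On the metric structure of non-Kähler complex surfaces*, Math. Ann. 317 (2000), 1–40.

[Bo] R. Bott, *Vector fields and characteristic numbers*, Michigan Math. J. 14 (1967), 231–244.

[CT] I. Chiose, M. Toma, *On compact complex surfaces of Kähler rank one*, Amer. J. Math. 135 (2013); arXiv:1010.2591.

[DUM] J. Davidov, A. Ul Haq, O. Mushkarov, *Almost complex structures that are harmonic maps*, arXiv:1504.01610.

[Gr] W. Graham, *Logarithmic convexity of push-forward measures*, Invent. Math. 123 (1996), 315–322.

[L] C. LeBrun, *Einstein metrics on complex surfaces*, in *Geometry and Physics (Aarhus, 1995)*, Dekker, 1997, 167–176.

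[MMP] F. Madani, A. Moroianu, M. Pilca, *Conformally related Kähler metrics and the holonomy of lcK manifolds*, J. Eur. Math. Soc. 22 (2020); arXiv:1511.09212.

[Mu] O. Mushkarov, *On Hermitian surfaces with J-invariant Ricci tensor*, J. Geom. 72 (2001), 151–156.

[V1] I. Vaisman, *On locally and globally conformal Kähler manifolds*, Trans. Amer. Math. Soc. 262 (1980), 533–542.

[V2] I. Vaisman, *Some curvature properties of complex surfaces*, Ann. Mat. Pura Appl. 132 (1982), 1–18.
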